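# Inner eigenfunctions of composition operators: a short proof from the theorems of Montel and Hurwitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalendar, Gumenyuk and McCarthy determined the inner functions $\phi$ for which $\Psi\circ\phi=\tau\Psi$, $|\tau|=1$, has a non-constant inner solution. We prove their full theorem, including its Blaschke product and Bloch function parts, from one normal-families limit. The proof uses no iteration theory, not even the Denjoy–Wolff theorem or Julia's lemma. It also gives every unimodular $\tau$ without their assumption that $\phi$ is parabolic.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\mathbb H$ the upper half-plane. Write $\rho(z,w)=|z-w|/|1-\bar wz|$. For a holomorphic map $\phi:\mathbb D\to\mathbb D$ with iterates $\phi^n$, and a point $z_0\in\mathbb D$, put

$$z_n=\phi^n(z_0),\qquad s=\lim_{n\to\infty}\rho(z_n,z_{n+1})\in[0,1).$$

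The limit exists because the sequence is non-increasing. The map has *positive hyperbolic step* if $s>0$ for some $z_0$, and *zero hyperbolic step* otherwise.

A bounded holomorphic function is *inner* if its boundary values have modulus one almost everywhere. A holomorphic $f$ is a *Bloch function* if $(1-|z|^2)|f'(z)|$ is bounded. We allow a Blaschke product to carry a unimodular constant factor.

**Theorem.** *Let $\phi:\mathbb D\to\mathbb D$ be holomorphic, and suppose it is not an automorphism with a fixed point in $\mathbb D$. Fix any $z_0\in\mathbb D$.*

**(A)** *If $s>0$ and $\phi$ is inner, then for every $\tau\in\mathbb T$ there is a non-constant inner function $\Psi$ with $\Psi\circ\phi=\tau\Psi$. For $\tau=1$ one can take $\Psi$ to be an infinite Blaschke product.*

**(B)** *If $s=0$, then every Bloch function $f$ satisfying $f\circ\phi=\tau f$ for some $\tau\in\mathbb T$ is constant.*

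Bounded holomorphic functions are Bloch functions. So an inner $\phi$ as in the Theorem admits a non-constant inner solution if and only if it has positive hyperbolic step. The Theorem contains the main theorem of Chalendar, Gumenyuk and McCarthy [7, §3], both of its strengthenings [7, §4], and its converse [7, §5]. In [7], arbitrary $\tau$ is obtained only for parabolic $\phi$.

### Previous proofs

The existence proof in [7] starts from Cowen's model theorem [8], which supplies a solution of Abel's equation $h\circ\phi=h+1$. It builds a Blaschke product on a grand orbit chosen to avoid two exceptional sets, factors that product through $h$, and deduces the boundary behaviour of $h$. It finishes with exponentials, the Ahlfors map of an annulus, and Frostman's theorem. Part (B) is deduced from the limit theorems of Pommerenke [16] and Baker–Pommerenke [6].

The shortest alternative I know combines the following results.

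* Pommerenke [16] proved that a map of positive step is semiconjugate to a fixed-point-free automorphism, by a limit of normalised iterates. Abate and Short [3], following unpublished work of Heins, give a short construction of such limits and of a semiconjugacy to an automorphism. For the zero-step case they invoke [2, Cor. 4.6.9].
* Hamilton [11] proved that the semiconjugating map is inner when $\phi$ is. I know his result through the accounts in [1, 12]. It also follows from Ferreira's theorem on forward compositions [9], whose proof uses a quantitative Schwarz lemma and level sets.
* Fixed-point-free automorphisms have inner eigenfunctions for every $\tau\in\mathbb T$; see [14, 15] and [4, §3].
* For parabolic maps of zero step, $\rho(\phi^n(z),\phi^n(w))\to0$ for all $z,w$; see [2, Cor. 4.6.9] or [5, Lemma 3.16]. This gives (B).

That route is short to state, but the work lies in the cited theorems.

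### What is new

The contribution is the proof in Section 3, which uses none of those results. I take from [16, 3] the idea of normalising the iterates to obtain a semiconjugacy, and from [7] the final use of Frostman's theorem. The eigenfunctions of automorphisms used below are classical. Three observations replace the remaining theory.

1. The model automorphism is a limit of *conjugates of $\phi$*. By Hurwitz's theorem it inherits from $\phi$ the absence of fixed points. No analysis at a boundary fixed point is needed.
2. Each normalised iterate *divides* the next, so a non-zero limit is inner for the same reason that a Blaschke product is. (For finite Blaschke products this divisibility appears in [9, §3].)
3. When $s=0$, the same limit collapses a whole orbit to one point, and *counting zeros* proves (B). One need not prove that different orbits approach each other, or that the vanishing of $s$ is independent of $z_0$.

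I have not found observations 1 and 3 used in this way in the literature. Section 4, which is not needed for the Theorem, determines exactly which $\tau$ admit a Blaschke product solution.

## 2. Classical tools

Besides Montel's theorem and the Poisson representation of bounded holomorphic functions, we use the following textbook facts.

* **Schwarz–Pick.** A holomorphic self-map of $\mathbb D$ does not increase $\rho$. If it preserves the distance between two distinct points, it is an automorphism.
* **Hurwitz.** Let holomorphic functions $F_n$ converge locally uniformly on $\mathbb D$ to $F\not\equiv0$, and let $F$ have a zero of order $m$ at $p$. Then in each sufficiently small disc about $p$, the function $F_n$ has exactly $m$ zeros for all large $n$.
* **Normal forms.** An automorphism of $\mathbb D$ without fixed points in $\mathbb D$ is conjugate, by a Möbius map $\mathbb D\to\mathbb H$, to $w\mapsto w+b$ with $b\in\mathbb R\setminus\{0\}$ or to $w\mapsto\lambda w$ with $\lambda>1$.
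* **Composition.** If $u,v$ are non-constant inner functions, so is $u\circ v$. (Inserting an automorphism reduces this to $v(0)=0$. Then the powers of $v$ are orthonormal in $H^2$, so $\|u\circ v\|_2=\|u\|_2=1$, while $|u\circ v|\le1$.)
* **Frostman** [10, Thm. II.6.4]. If $u$ is a non-constant inner function, then $(u-a)/(1-\bar au)$ is a Blaschke product for all $a\in\mathbb D$ outside a set of logarithmic capacity zero.

We also need the familiar fact that a convergent product of inner functions is inner.

**Lemma.** *Let $u_n$ be inner functions with $|u_{n+1}|\le|u_n|$ on $\mathbb D$, converging locally uniformly to $u\not\equiv0$. Then $u$ is inner.*

*Proof.* Since $|u|\le|u_n|$, the quotient $u/u_n$ extends to a bounded holomorphic function. Its modulus on $\mathbb T$ is $|u|$ almost everywhere. Choose $a$ with $u(a)\ne0$, and let $\omega_a$ be harmonic measure at $a$. Then

$$\left|\frac{u(a)}{u_n(a)}\right|\le\int_{\mathbb T}|u|\,d\omega_a .$$

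The left side tends to $1$. As $|u|\le1$, we get $|u|=1$ almost everywhere on $\mathbb T$. ∎

## 3. Proof of the Theorem

Suppose first that $\phi$ fixes a point $p\in\mathbb D$. Then $\phi$ is not an automorphism, so $\phi^n(z)\to p$ for every $z$ by Schwarz's lemma. Hence $s=0$. Any $f$ as in (B) satisfies $|f(z)|=|f(\phi^n(z))|\to|f(p)|$, so it is constant.

From now on, $\phi$ has no fixed point in $\mathbb D$. The points $z_n$ are then distinct. Otherwise some iterate of $\phi$ would fix two distinct points $z_j,z_{j+1}$, and so would be the identity. Then $\phi$ would be a fixed-point-free automorphism of finite order, which the normal forms exclude.

### The limit

Put

$$M_n(z)=\frac{z-z_n}{1-\bar z_nz},\qquad g_n=M_n\circ\phi^n,\qquad \gamma_n=M_n\circ\phi\circ M_n^{-1}.$$

Then $g_n\circ\phi=\gamma_n\circ g_n$. By Montel's theorem, $g_n\to g$ and $\gamma_n\to\gamma$ locally uniformly along a common subsequence. All limits below are taken along it.

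Since $g(z_0)=0$ and $|\gamma(0)|=s<1$, both limits map $\mathbb D$ into $\mathbb D$. Therefore

$$g\circ\phi=\gamma\circ g. \tag{1}$$

Let $w_k=g(z_k)$. Since $\rho(g_n(z_k),g_n(z_{k+1}))=\rho(z_{n+k},z_{n+k+1})$, we have

$$w_0=0,\qquad \gamma(w_k)=w_{k+1},\qquad \rho(w_k,w_{k+1})=s\qquad(k\ge0). \tag{2}$$

### Proof of (A)

*The map $\gamma$ is an automorphism without fixed points.* By (2), it preserves the distance $s>0$ between $w_0$ and $w_1$, so it is an automorphism. It moves $w_0$, so $\gamma(w)-w\not\equiv0$. Each $\gamma_n(w)-w$ is zero-free, because $\gamma_n$ is conjugate to $\phi$. By Hurwitz's theorem, $\gamma(w)-w$ is zero-free too.

*The map $g$ is non-constant and inner.* It is non-constant because $w_0\neq w_1$. Each $g_n$ is inner, and $|g_n(z)|=\rho(\phi^n(z),\phi^n(z_0))$ is non-increasing in $n$. So the Lemma applies.

Choose a Möbius map $C:\mathbb D\to\mathbb H$ such that $T=C\circ\gamma\circ C^{-1}$ is in normal form. Put $h=C\circ g$, so that $h\circ\phi=T\circ h$ by (1). It suffices to find a non-constant inner function $E$ on $\mathbb H$ with $E\circ T=\tau E$. Indeed, $\Psi=E\circ h$ is then non-constant and inner, and $\Psi\circ\phi=\tau\Psi$.

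If $T(w)=w+b$, take $E(w)=e^{itw}$, where $t>0$ and $e^{itb}=\tau$.

If $T(w)=\lambda w$ and $\tau\ne1$, choose $a\in\mathbb H$ with $\bar a/a=\tau$, and put

$$\beta(w)=\frac{w-a}{w-\bar a},\qquad E(w)=\prod_{k\ge0}\beta(\lambda^kw)\,\prod_{k<0}\bigl(\tau\beta(\lambda^kw)\bigr). \tag{3}$$

Since $\beta(\infty)=1=\tau\beta(0)$, the $k$-th factor is $1+O(\lambda^{-|k|})$ locally uniformly. So the product converges, vanishes exactly at the points $\lambda^ka$, and is inner by the Lemma. Replacing $w$ by $\lambda w$ only replaces the factor $\beta(w)$ by $\tau\beta(w)$. Thus $E(\lambda w)=\tau E(w)$. For $\tau=1$, square the function obtained for $\tau=-1$.

Finally, let $\Psi$ be a solution for $\tau=1$. By Frostman's theorem, $B=(\Psi-c)/(1-\bar c\Psi)$ is a non-constant Blaschke product for some $c\in\mathbb D$, and clearly $B\circ\phi=B$. It takes the same value at all the distinct points $z_n$, so it is not a finite Blaschke product. ∎

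### Proof of (B)

Put $f_n=\tau^{-n}f\circ M_n^{-1}$, so that $f=f_n\circ g_n$. We have $f_n(0)=f(z_0)$. Also, $\sup_w(1-|w|^2)|f_n'(w)|$ is finite and independent of $n$, by Möbius invariance. So the $f_n$ are locally uniformly bounded. Along a further subsequence they converge to a holomorphic function $F$, and

$$f=F\circ g. \tag{4}$$

Now use $s=0$. By (2), $g(z_k)=0$ for all $k$. Hence

$$f_n(g_n(z_k))=f(z_k)=F(0)\qquad\text{for all }n,k.$$

For fixed $n$, the points $g_n(z_k)=M_n(z_{n+k})$ are distinct. For fixed $k$, they tend to $0$. So in every disc about $0$, the number of zeros of $f_n-F(0)$ tends to infinity. By Hurwitz's theorem, $F\equiv F(0)$. By (4), $f$ is constant. ∎

## 4. A by-product: the eigenvalues of Blaschke products

Only this section uses the classification of self-maps. By the Denjoy–Wolff and Julia–Wolff–Carathéodory theorems [2], a fixed-point-free self-map of $\mathbb D$ is conjugate to a self-map $\Phi$ of $\mathbb H$ such that, for some $A\ge1$,

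$$\operatorname{Im}\Phi(w)\ge A\operatorname{Im}w,\qquad \lim_{y\to\infty}\frac{\Phi(iy)}{iy}=A. \tag{5}$$

The map is *hyperbolic* if $A>1$ and *parabolic* if $A=1$.

**Proposition.** *Let $\phi$ be as in (A). If $\phi$ is hyperbolic, then for every $\tau\in\mathbb T$ some infinite Blaschke product satisfies $B\circ\phi=\tau B$. If $\phi$ is parabolic, this holds only for $\tau=1$.*

*Proof.* Let $\delta(\phi)=\inf_z\rho(z,\phi(z))$. In $\mathbb H$ the distance $\rho$ is $|w-w'|/|w-\overline{w'}|$, so (5) gives $\delta(\phi)=(A-1)/(A+1)$. By (1) and Schwarz–Pick, $\delta(\gamma)\le\delta(\phi)$. The reverse inequality holds because $\gamma$ is a limit of conjugates of $\phi$. Hence $T$ is a dilation exactly when $\phi$ is hyperbolic. By (A), we may assume $\tau\ne1$.

Suppose $T(w)=\lambda w$. Let $X$ be the set of $a\in\mathbb H$ for which $(h-a)/(h-\bar a)$ is not a Blaschke product. Sets of capacity zero have length zero, so $X$ has length zero by Frostman's theorem. We can therefore choose $a$ on the ray $\bar a/a=\tau$ with $\lambda^ka\notin X$ for all $k\in\mathbb Z$, much as in [7, §3]. With $E$ as in (3), $E\circ h$ is a convergent product of infinitely many non-constant Blaschke products. Its modulus equals that of the Blaschke product formed from all their zeros, so it is an infinite Blaschke product.

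Suppose $T(w)=w+b$, and let $f$ be an inner solution. The derivation of (4) did not use $s=0$, and $f_n\circ\gamma_n=\tau f_n$ gives $F\circ\gamma=\tau F$. Thus $f=E\circ h$, where $E=F\circ C^{-1}$ satisfies $|E|\le1$ and $E(w+b)=\tau E(w)$.

Choose $t\in(0,2\pi/|b|)$ with $e^{itb}=\tau$. By periodicity,

$$e^{-itw}E(w)=G(q),\qquad q=e^{2\pi iw/|b|},$$

where $G$ is holomorphic on $0<|q|<1$ and $|G(q)|\le|q|^{-t|b|/(2\pi)}$. Since $t|b|<2\pi$, the singularity at $0$ is removable. The maximum principle then gives $|G|\le1$. So the non-constant, zero-free inner function $e^{ith}$ divides $f$, and $f$ is not a Blaschke product. ∎

The equation $\Psi\circ\phi=\tau\Psi$ arose in Mashreghi and Shabankhah's description of the model spaces invariant under composition with an inner function [13]. The Theorem and the Proposition give the possible values of $\tau$ in that description when $\phi$ has no fixed point in $\mathbb D$, both for inner $\Psi$ and for Blaschke products.
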